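\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Hop{{\bf H}}
\def\x{\bm{x}}
\def\T{\bm{T}}
\def\vv{\bm{v}}
\def\n{\bm{n}}
\def\psiv{\bm{\psi}}
\def\muv{\bm{\mu}}
\def\etav{\bm{\eta}}
\let\eps=\varepsilon
\def\abs#1{\lvert#1\rvert}
\def\qed{\hfill$\square$}

\begin{document}

\title{A Short Proof of Existence and Regularity for the Oval Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Denzler's theorem that the principal eigenvalue
of $-\frac{d^2}{ds^2}+\kappa^2$ has a minimum among closed curves of fixed
length in $\R^n$, and that all minimizers are analytic plane ovals of
positive curvature. An explicit Riccati inequality, adapted from work of
Read and Schulz, lets the direct method apply without any relaxation or
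analysis of singularities. One connectedness argument then gives
planarity, convexity and positive curvature together.
\end{abstract}

\maketitle

\section{Introduction and Outline}

Let $\gamma$ be a closed curve of length $2\pi$ in $\R^n$, $n\ge2$, with
arclength $s$ and curvature $\kappa$, and let $\lambda(\gamma)$ be the
lowest eigenvalue of $\Hop=-\frac{d^2}{ds^2}+\kappa^2$ on $\gamma$. The
Oval Problem is to make $\lambda(\gamma)$ as small as possible. The circle
has $\lambda=1$. So does a whole family of ovals, which degenerates to the
di-gon, a segment of length $\pi$ run through once in each direction.

Benguria and Loss \cite{BL} conjectured that $\lambda\ge1$, in connection
with the Lieb--Thirring inequality for two bound states, and they proved
$\lambda\ge\frac12$. Burchard and Thomas \cite{BT} showed that the ovals
are local minimizers. Better lower bounds were found by Linde \cite{Li} and
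Suragan \cite{Su1}, and Suragan \cite{Su2} has recently proved the
conjecture. Both \cite{Su1} and \cite{Su2} start from the following theorem
of Denzler \cite{De}, so neither provides an independent proof of it.

\begin{thm}\label{main}
The eigenvalue $\lambda(\gamma)$ attains its infimum over the closed
$W^{2,2}$ curves of length $2\pi$ in $\R^n$. Every minimizer is a
real-analytic, simple, convex plane curve whose curvature is strictly
positive. The same holds with $C^2$ in place of $W^{2,2}$.
\end{thm}

The degenerating ovals show what makes existence difficult: a bound on
$\lambda$ gives no bound on $\int\kappa^2$, because the eigenfunction may
be small where the curvature is large. Denzler therefore passes to a
relaxed problem in which the eigenfunction may vanish, and classifies the
zero sets of its minimizers. He then excludes singular, `D-shaped'
minimizers. This takes asymptotic expansions at the singular points,
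several Sturm comparison arguments, and a surgery with cubic splines.

We replace all of these steps by one pointwise inequality. It shows that on
curves with $\lambda\le\lambda_0<1$ the normalized eigenfunction has a
uniform positive lower bound, so that $\int\kappa^2$ is bounded. Hence
either the circle is a minimizer, or the direct method produces one. The
auxiliary function in this inequality, and the property of the tangent that
makes it work, are due to Read and Schulz \cite{RS}: they are the two-state
case of their proof of the sharp Lieb--Thirring inequality, rewritten in
terms of arclength and chord length. Our contribution here is to use the
computation on closed curves in $\R^n$ and to keep its boundary term as an
a-priori estimate. We carry it out in full, and no Lieb--Thirring
inequality is used.

For the shape of minimizers we retain the Euler--Lagrange equation of
\cite{BT,De}, Denzler's reflection argument, and a variant of his use of
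ODE uniqueness. They show that each nonconstant height function has a
single, nondegenerate maximum. An open-and-closed argument, of a kind
familiar from Hadamard's theorem on ovaloids, then yields all the geometric
assertions at once. It replaces the lemma on double tangencies in \cite{De}
and the separate treatment of planarity, convexity and curvature.

Theorem~\ref{main} is the combination of Thms.~\ref{existence}
and~\ref{shape} below; the $C^2$ version follows because the $W^{2,2}$
minimizers are smooth. Only textbook facts on Sobolev spaces, Lagrange
multipliers and ODEs are assumed. The last section is not needed for
Theorem~\ref{main}. It shows that the same inequality also gives Denzler's
result on the relaxed problem.

\section{The Variation Problem in Curve and Harmonic Coordinates}

Let $S^1=\R/2\pi\Z$. Integrals are over $S^1$ unless indicated otherwise. A
\emph{curve} is a map $\x\in W^{2,2}(S^1\to\R^n)$ whose tangent $\T=\x'$
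has unit length, and $\kappa=\abs{\T'}$. Its principal eigenvalue is
\[
\lambda=\min\Bigl\{I[\x,\phi]\Bigm|\phi\in W^{1,2}(S^1),\
\int\phi^2=1\Bigr\},
\qquad I[\x,\phi]:=\int\bigl(\phi'^2+\kappa^2\phi^2\bigr).
\]
The minimum is attained by some $\phi\ge0$, which solves
$\phi''=(\kappa^2-\lambda)\phi$ and is therefore $C^1$. A zero of $\phi$
would be a double zero, which is excluded by uniqueness for linear ODEs
with $L^1$ coefficients. So $\phi>0$. We write $\Lambda$ for the infimum of
$\lambda$ over all curves. The circle shows that $\Lambda\le1$.

Following \cite{BL,BT}, we associate with a curve $\x$ and a positive
$\phi\in W^{1,2}(S^1)$ the harmonic coordinate $\psiv=\phi\T$. Since
$\T'\perp\T$, it satisfies
\begin{equation}\label{harm}
\abs{\psiv'}^2=\phi'^2+\kappa^2\phi^2,
\qquad G[\psiv]:=\int\frac{\psiv}{\abs{\psiv}}={\bf0}.
\end{equation}
Conversely, each nowhere vanishing $\psiv\in W^{1,2}(S^1\to\R^n)$ with
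$G[\psiv]={\bf0}$ arises in this way: take $\phi=\abs{\psiv}$ and let $\x$
be an antiderivative of $\psiv/\abs{\psiv}$. Every such $\psiv$ thus obeys
$\int\abs{\psiv'}^2\ge\Lambda\int\abs{\psiv}^2$.

\section{An A-priori Estimate and Existence}

\begin{thm}[Existence]\label{existence}
There is a curve with $\lambda=\Lambda$.
\end{thm}

The compactness comes from the following estimate.

\begin{lemma}\label{apriori}
For each $\omega\in(0,1)$ there is a constant $C$, depending only on
$\omega$, such that every curve $\x$ and every $\phi\in W^{1,2}(S^1)$
satisfy
\[
I[\x,\phi]\ge\omega^2\int\phi^2-C\min\phi^2 .
\]
\end{lemma}

\noindent{\sc Proof: }
We use the parameter interval $[-\pi,\pi]$. After a shift of $s$ and a
translation, $\phi^2$ is smallest at $s=\pm\pi$, and $\x(\pm\pi)={\bf0}$.
Then $\abs{\x(s)}\le\pi-\abs{s}$. Fix $\eps>0$ with
$\omega(\pi+\eps)<\pi$, and put
\[
r=\sqrt{\abs{\x}^2+\eps^2},\qquad p=\frac{1+r'}2,\qquad q=\frac{1-r'}2 .
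\]
From $rr'=\x\cdot\T$ we get $p,q>0$ and $rr''=4pq+\x\cdot\T'$. Since
$\T'\perp\T$, we have
$(\x\cdot\T')^2\le\kappa^2\bigl(r^2-(\x\cdot\T)^2\bigr)=4\kappa^2r^2pq$.
Hence, almost everywhere,
\begin{equation}\label{chord}
r''\ge\frac{4pq}{r}-2\kappa\sqrt{pq}\,.
\end{equation}
Because $\abs{s}+r\le\pi+\eps$, the functions
\[
a=\omega\tan\frac{\omega(s+r)}2,\qquad
b=\omega\tan\frac{\omega s}2,\qquad
c=\omega\tan\frac{\omega(s-r)}2
\]
satisfy $K\ge a>b>c\ge-K$, where $K=\omega\tan\frac{\omega(\pi+\eps)}2$.
Define
\[
w=p^2a+2pq\,b+q^2c,\qquad D=p(a-b)+q(b-c)>0 .
\]
Then $w\in W^{1,2}(-\pi,\pi)$, and $\abs{w}\le K$ because $p+q=1$. We claim
that $w'-w^2+\kappa^2\ge\omega^2$.

Differentiation gives
\[
w'=p^3(\omega^2+a^2)+pq(\omega^2+b^2)+q^3(\omega^2+c^2)+Dr'' .
\]
By (\ref{chord}) and $\kappa^2-2\kappa D\sqrt{pq}\ge-pqD^2$,
\[
Dr''+\kappa^2\ge\frac{4pqD}{r}-pqD^2 .
\]
With $X=pa+qb$ and $Y=pb+qc$ we have $w=pX+qY$ and $D=X-Y$, so
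\[
w^2+pqD^2=pX^2+qY^2=p^3a^2+pq\,b^2+q^3c^2+2pq\,(p\,ab+q\,bc).
\]
When these three relations are combined, the terms in $a^2,b^2,c^2$ cancel.
As $p^3+pq+q^3=1-2pq$, what remains is
\[
w'-w^2+\kappa^2-\omega^2\ge
2pq\Bigl(\frac{2D}{r}-p(\omega^2+ab)-q(\omega^2+bc)\Bigr).
\]
Put $y=\omega r/2\in(0,\pi/2)$. The subtraction formula for the tangent
gives $\omega^2+ab=\omega(a-b)\cot y$ and $\omega^2+bc=\omega(b-c)\cot y$.
Therefore
\begin{equation}\label{riccati}
w'-w^2+\kappa^2-\omega^2\ge\frac{4pqD}{r}\,(1-y\cot y)\ge0,
\end{equation}
as claimed. It follows that
\begin{equation}\label{square}
\phi'^2+\kappa^2\phi^2+(w\phi^2)'
=(\phi'+w\phi)^2+(w'-w^2+\kappa^2)\phi^2\ge\omega^2\phi^2 .
\end{equation}
Integration over $[-\pi,\pi]$ proves the lemma with $C=2K$.
\qed

\medskip
\noindent{\bf Note: }
The di-gon explains the arguments of the tangents. There, for $\omega=1$
and $\eps=0$, one has $w=a$ on the way out and $w=c$ on the way back. In
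both cases $w=-\phi'/\phi$ for the eigenfunction $\phi=\abs{\sin s}$.

\medskip
\noindent{\sc Proof of Thm.~\ref{existence}: }
If $\Lambda=1$, take the circle. Otherwise choose $\omega$ with
$\Lambda<\omega^2<1$, and pairs $(\x_k,\phi_k)$ with $\int\phi_k^2=1$ and
$I[\x_k,\phi_k]\to\Lambda$. By Lemma~\ref{apriori}, $\min\phi_k^2$ is
bounded away from $0$ for large $k$. Hence both $\phi_k$ and $\T_k=\x_k'$
are bounded in $W^{1,2}$. Along a subsequence they converge, uniformly and
weakly in $W^{1,2}$, to limits $\phi$ and $\T$. We have $\int\phi^2=1$,
$\abs{\T}=1$ and $\int\T={\bf0}$, so $\T$ is the tangent of a curve $\x$.
Since $\phi_k'\rightharpoonup\phi'$ and
$\phi_k\T_k'\rightharpoonup\phi\T'$ in $L^2$, lower semicontinuity of the
norm gives $I[\x,\phi]\le\Lambda$.
\qed

\section{Regularity, Planarity and Convexity}

\begin{thm}[Shape of Minimizers]\label{shape}
A curve with $\lambda=\Lambda$ is real-analytic, planar, simple and convex,
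and its curvature vanishes nowhere.
\end{thm}

We begin with analyticity. Let $\x$ be any minimizer and $\phi>0$ its
eigenfunction. Then $\psiv=\phi\T$ minimizes
$\int(\abs{\psiv'}^2-\Lambda\abs{\psiv}^2)$ subject to $G={\bf0}$, in the
open set of nowhere vanishing $W^{1,2}$ maps. On this set $G$ is $C^1$,
with
\[
G'[\psiv]\etav=\int\frac{\etav-(\etav\cdot\T)\T}{\phi}\,.
\]
For constant $\etav\ne{\bf0}$ we have $\etav\cdot G'[\psiv]\etav>0$,
because a closed $C^1$ curve of unit speed cannot be parallel to $\etav$
throughout. So $G'[\psiv]$ is onto, and there is a Lagrange multiplier
$\muv\in\R^n$ with
\begin{equation}\label{EL}
\psiv''+\Bigl(\Lambda-\frac{\muv\cdot\psiv}{\abs{\psiv}^3}\Bigr)\psiv
=-\frac{\muv}{\abs{\psiv}}
\end{equation}
in the weak sense. By continuity of $\psiv$, the equation holds
classically. It is an analytic ODE on $\R^n\setminus\{{\bf0}\}$, so
$\psiv$, $\phi$ and $\x$ are real-analytic.

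\begin{lemma}\label{height}
Let $\x$ be a minimizer and $\vv$ a unit vector. If the height function
$h=\vv\cdot\x$ is not constant, then it attains its maximum at exactly one
point of $S^1$, and $h''<0$ there.
\end{lemma}

\noindent{\sc Proof: }
Suppose the maximum $h_0$ is attained at two points, and let $J$ be one of
the two arcs of $S^1$ between them. As in \cite{De}, reflect this arc: put
$\tilde\x=\x-2(h-h_0)\vv$ on $J$, and $\tilde\x=\x$ elsewhere. Both $h-h_0$
and $h'$ vanish at the ends of $J$, so $\tilde\x$ is again a $W^{2,2}$
curve. It has the same curvature as $\x$. Hence it is a minimizer, and
therefore analytic. As it agrees with $\x$ off $J$, it does so everywhere.
Thus $h=h_0$ on $J$, and by analyticity on $S^1$, a contradiction.

Now suppose that $h''=0$ at the maximum point $s_0$. Then also $h'=h'''=0$
there, so $u:=\vv\cdot\psiv=\phi h'$ satisfies $u=u'=u''=0$ at $s_0$. The
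$\vv$-component of (\ref{EL}) reads
\[
u''+\Bigl(\Lambda-\frac{\muv\cdot\T}{\phi^2}\Bigr)u
=-\frac{\muv\cdot\vv}{\phi}\,.
\]
Evaluation at $s_0$ gives $\muv\cdot\vv=0$. So $u$ solves a homogeneous
linear ODE with zero initial data. Then $u\equiv0$ and $h$ is constant,
again a contradiction.
\qed

\medskip
\noindent{\sc Proof of Thm.~\ref{shape}: }
Let $E$ be the linear span of the tangent vectors, so that $\dim E\ge2$ and
the curve lies in a translate of $E$. Lemma~\ref{height} applies to
$h_{\vv}=\vv\cdot\x$ for every unit vector $\vv\in E$. Consider
\begin{align*}
N&=\{(s,\vv)\in S^1\times E\mid\abs{\vv}=1,\ h_{\vv}'(s)=0\},\\
M&=\{(s,\vv)\in N\mid h_{\vv}(s)=\max h_{\vv}\}.
\end{align*}
Thus $N$ is the set of unit normals of the curve within $E$, and $M$ is a
nonempty closed subset.

The set $M$ is also open in $N$. Indeed, let $(s_0,\vv_0)\in M$, and choose
a compact interval $J$ centered at $s_0$ on which $h_{\vv_0}''<0$. For
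$\vv$ close to $\vv_0$ we still have $h_{\vv}''<0$ on $J$. Moreover
$h_{\vv}$ attains its maximum over $S^1$ inside $J$, because $s_0$ is the
only maximum point of $h_{\vv_0}$. This maximum point is then the only
critical point of $h_{\vv}$ in $J$. So all points of $N$ near
$(s_0,\vv_0)$ belong to $M$.

If $\dim E\ge3$, the unit normals at a fixed $s$ form a connected sphere.
Then $M$ contains $(s,-\vv)$ along with $(s,\vv)$, which would make
$h_{\vv}$ constant. Hence $\dim E=2$, and the curve is planar.

Now $N$ consists of two circles, and $M$ contains one of them, say
$\{(s,\n(s))\mid s\in S^1\}$. By Lemma~\ref{height}, we have for every $s$
\[
\n(s)\cdot\x''(s)<0,\qquad
\n(s)\cdot\bigl(\x(t)-\x(s)\bigr)<0\quad\mbox{for all }t\ne s .
\]
The first inequality gives $\kappa>0$. The second shows that the curve is
simple and lies on one side of each of its tangent lines, so it is convex.
\qed

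\medskip
This completes the proof of Theorem~\ref{main}.

\section{Supplement: Nonexistence of D-shaped Minimizers}

The relaxed problem of \cite{De} is to minimize
$\int\abs{\psiv'}^2/\int\abs{\psiv}^2$ over all
$\psiv\in W^{1,2}(S^1\to\R^n)$, $\psiv\not\equiv{\bf0}$, whose zero set $Z$
satisfies
\[
\Bigl|\int_{S^1\setminus Z}\frac{\psiv}{\abs{\psiv}}\Bigr|\le\abs{Z},
\]
where $\abs{Z}$ is Lebesgue measure. This condition lets us extend
$\T=\psiv/\abs{\psiv}$ to $Z$, by a constant vector of length at most $1$,
so that $\int\T={\bf0}$. An antiderivative $\x$ of $\T$ is then a closed
$1$-Lipschitz loop.

\begin{thm}\label{relaxed}
If $Z\ne\emptyset$, then $\int\abs{\psiv'}^2\ge\int\abs{\psiv}^2$, and
equality implies that $\x$ is the di-gon. Consequently the relaxed problem
has minimum $\Lambda$, and each of its minimizers represents either the
di-gon or a curve as in Thm.~\ref{shape}.
\end{thm}

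\noindent{\sc Proof: }
We may assume that $\pm\pi\in Z$ and $\x(\pm\pi)={\bf0}$. Put
$\phi=\abs{\psiv}$ and $\x^\perp=\x-(\x\cdot\T)\T$. The bound
$\abs{\x(s)}\le\pi-\abs{s}$ still holds, and on each component $J$ of
$S^1\setminus Z$ the loop is locally $W^{2,2}$ with unit speed. So
(\ref{riccati}) and (\ref{square}) are valid on $J$. We have
$D\ge\omega^2r/2$, $1-y\cot y\ge y^2/3$ and
$4pq\,r^2\ge\abs{\x^\perp}^2$. Hence the middle term of (\ref{riccati}) is
at least $\omega^4\abs{\x^\perp}^2/24$. We integrate the identity in
(\ref{square}) over $J$, noting that $w\phi^2$ tends to $0$ at both ends.
Summing over $J$ and letting $\omega\to1$ gives
\[
\int\abs{\psiv'}^2-\int\abs{\psiv}^2\ge
\frac1{24}\int_{S^1\setminus Z}\abs{\x^\perp}^2\phi^2 .
\]

If the left side vanishes, then $\x=g\T$ on each $J$, with $g=\x\cdot\T$.
Differentiation yields $g'=1$ and $g\T'={\bf0}$, so $\T$ is constant on
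$J$. Since the loop closes, $\abs{J}\le\pi$. The Dirichlet inequalities
$\int_J\abs{\psiv'}^2\ge(\pi/\abs{J})^2\int_J\abs{\psiv}^2$ now force
$\abs{J}=\pi$. Thus $\x$ runs along a segment of length $\pi$, and in the
remaining time $\pi$ it can only return along the same segment. The last
assertion follows from $\Lambda\le1$, the correspondence (\ref{harm}) and
Theorem~\ref{main}.
\qed

\end{document}
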